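\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pavg}{\Phi_{avg}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\title[Linear response at the cost of simulation]
{Computing the linear response of chaos at the cost of simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shadowing algorithms compute only a part of the linear response of a hyperbolic attractor.
The known algorithms for the whole response carry at least $m$ tangent or adjoint solutions, where $m$ is the unstable dimension.
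In spatially extended chaos, $m$ is proportional to the size of the system.

We give a randomized algorithm for the whole response, with respect to any number of parameters, which never computes the unstable subspace.
The number of tangent and adjoint sweeps in one run is polylogarithmic in the dimension.
We bound the bias and the variance at every finite horizon using only smoothness and hyperbolicity, for maps and for flows.
If the simulation relaxes exponentially, the linear response is obtained at the Monte Carlo rate, with explicit dependence on the dimension.
For locally coupled systems with $M$ variables, all local sensitivities are obtained to accuracy $\eps$ at the cost of $\eps^{-2}\operatorname{polylog}(M/\eps)$ time steps.

We also prove that this rate is optimal up to logarithms, and that the shadowing direction cannot be computed from substantially fewer than $m$ tangent solutions alone.
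\end{abstract}

\maketitle

\section{Introduction}

What can be predicted and optimized in a chaotic system is the long-time average $\Pavg$ of an objective $\Phi$.
Its derivative with respect to a parameter is the linear response, which Ruelle proved to exist for uniformly hyperbolic attractors \cite{Ruelle}.
For a stable computation, adjoint differentiation gives the derivatives with respect to all parameters for a bounded multiple of the cost of the computation \cite{GW}.
One would like the same for chaos.
However, adjoint solutions grow exponentially, and the variance of their ensemble average grows exponentially with the horizon \cite{LAH,EHL}.
Finite differences need new simulations for each parameter.
Kernel differentiation, used for instance in \cite{DFGJN}, needs noise in the equations, and its variance diverges as the noise vanishes.

Shadowing methods replace the growing tangent solution by a bounded one.
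It is found by least squares \cite{WHB}, by iterative solvers \cite{BW,SP}, or nonintrusively from $m$ homogeneous tangent solutions \cite{NW}, where $m$ is the unstable dimension.
Ni \cite{Ni21} proved that these methods compute only the shadowing contribution of the linear response.
He bounded the remaining part, the unstable contribution, under statistical assumptions.
The fast response algorithm \cite{NiFast}, its adjoint version \cite{NiAdj}, and the space-split algorithm \cite{CW,SW} compute both parts.
Each of them propagates and orthogonalizes a basis of the unstable subspace.
In a phase space of dimension $M$, a time step therefore takes at least $m$ tangent or adjoint evaluations and about $m^2M$ further operations.
To our knowledge, no bound on their sampling error that is explicit in the dimension is available.
Whether the cost can stay comparable to that of simulation when $m$ is large was left open in \cite{Ni21}, even for the shadowing contribution.

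We answer this question for the whole linear response.
One run of our algorithm simulates two short orbits and solves a few least-squares shadowing problems, all but one with random data.
It returns an estimate of the derivative for every parameter at once.
Under hyperbolicity and exponential relaxation of the simulation, theorem~\ref{t:long} shows that the work of
\[
  \eps^{-2}\operatorname{polylog}(M/\eps)\,\log (2d)
\]
time steps gives all $d$ derivatives with error $\eps\beta_1$.
Here $\beta_1$ is an explicit size of the perturbation.
Up to the logarithms, this is the Monte Carlo cost of finding $\Pavg$ itself with error $\eps$.
For a unit perturbation of a system with no spatial structure, $\beta_1=\sqrt m$.
For a local perturbation of a locally coupled system, $\beta_1$ is of order one, however large $m$ is.
In that case, theorem~\ref{t:lattice} computes the entire field of local sensitivities of an extensive objective.
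The number of evaluations is polylogarithmic in $m$, where the earlier algorithms need at least $m$.

Several ingredients are classical.
Writing a derivative as a pathwise term plus a divergence is the integration by parts of Malliavin calculus \cite{FLLLT} and of constrained molecular dynamics \cite{CKV}.
Its form on unstable manifolds underlies \cite{Ruelle,NiFast,CW}.
We use Hutchinson's trace estimator \cite{Hut} and the off-diagonal decay of inverse matrices \cite{CT,Jaffard}.
The new points are the following.
We take the divergence in the space of all sequences, where it is accessible through well-conditioned linear systems and needs no invariant splitting.
We then show that this divergence, a sum of as many terms as there are space-time variables, has square-root cancellation.
The cancellation comes from conservation of probability, as in the information identity of statistics.
It requires no decay of correlations, which is why the estimates are uniform in the dimension.

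Section~\ref{s:prep} states the assumptions and proves that least-squares shadowing is local.
Section~\ref{s:div} expresses the unstable contribution by a divergence and bounds its moments.
Section~\ref{s:alg} gives the algorithm and its error at a finite horizon.
Section~\ref{s:long} passes to long-time averages, and section~\ref{s:lower} proves the lower bounds.

\section{Preparations}\label{s:prep}

\subsection{Hyperbolic dynamical systems}

Let $\Lambda$ be a finite metric space of sites, in which a ball of radius $s$ has at most $C_0(1+s)^D$ points.
A state has one component in $\R^q$ at each site, so the phase space is $\R^M$ with $M=q|\Lambda|$.
The choice $|\Lambda|=1$, $q=M$ imposes no structure.
Maps of tori are included by lifting.
We consider
\begin{equation}\label{e:dyn}
  u_k=f_k(u_{k-1},\gamma),\qquad 1\le k\le n=n_0+T .
\end{equation}
The first $n_0$ steps are a spin-up and do not depend on $\gamma$.
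The initial state is uniformly distributed on a coordinate cube $Q$ of side at least $r\in(0,1]$.
We write $\E_\gamma$ for the resulting expectation, $\E=\E_0$, and $\|\cdot\|_2$, $\|\cdot\|_4$ for the $L^2$ and $L^4$ norms under $\E$.
The parameter $\gamma$ is a scalar.
When there are several, the assumptions and conclusions apply to each one, with the others held at zero.

Vector norms $|\cdot|$ are Euclidean.
For matrices and tensors, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $s_i$ is the $i$-th largest singular value (zero if there is none).

\begin{assumption}\label{a:smooth}
The maps $f_k=(f_k^j)_{j\in\Lambda}$ are $C^3$.
There are numbers $b_{k,j}\ge0$, equal to zero for $k\le n_0$, such that for $|\gamma|\max b\le1$ and $1\le s+t\le3$,
\[
  \|\partial_{i_1}\cdots\partial_{i_s}\partial_\gamma^t f_k^j\|
  \le C_0\, b_{k,j}^{\,t}\, e^{-\diam\{j,i_1,\dots,i_s\}} .
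\]
Here $\partial_i$ is the derivative in the component at site $i$, and $b^0=1$.
\end{assumption}

\begin{assumption}\label{a:hyp}
There are $C_1\ge1$, $\lambda\in(0,1)$ and $m\ge1$ with the following property.
Along each orbit from $Q$ at $\gamma=0$, let $A_k=\partial_uf_k(u_{k-1},0)$.
Then there are projections $P_0,\dots,P_n$ of rank $m$ such that $A_kP_{k-1}=P_kA_k$, the map $A_k$ is a bijection between their ranges, and
\[
  \|A_{k,i}(I-P_i)\|\le C_1\lambda^{k-i}\quad(k\ge i),\qquad
  \|A_{k,i}P_i\|\le C_1\lambda^{i-k}\quad(k\le i).
\]
Here $A_{k,i}=A_k\cdots A_{i+1}$ for $k\ge i$, and $A_{k,i}P_i$ for $k<i$ is defined by the inverse bijections.
\end{assumption}

\begin{remark*}
(1) Take a uniformly hyperbolic attractor of a $C^3$ family and a cube $Q$ close to it.
Both assumptions hold with a single site, after $f$ is modified far from the attractor.
Indeed, the cone criterion extends the hyperbolic splitting along nearby orbits.
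(2) Several sites are useful when the coupling is local, as in coupled map lattices and explicit discretizations.
\end{remark*}

The size of the perturbation is
\[
  \beta:=\sqrt{\min(m,q)}\;|b|,\qquad |b|^2=\sum_{k,j}b_{k,j}^2 ,
\]
and we assume $\beta>0$.
The letter $K$ denotes constants $\ge1$, which may change from line to line, and which are at most $(2C_0C_1/(1-\lambda))^{c}$ with $c$ depending only on $D$.
\emph{They do not depend on $M$, $m$, $q$, $n$, $r$ or $b$.}

We write $x=(k,j)$ for space-time sites, with distance $|k-k'|+\dist(j,j')$.
Polynomial growth gives $\sum_ye^{-\dist(x,y)/K}\le K$.
By the Schur test, a block matrix whose blocks have norm at most $Ke^{-\dist(x,y)/K}$ therefore has norm at most $K$.

\subsection{Least-squares shadowing}

From now on, $u=(u_0,\dots,u_n)\in\R^{M(n+1)}$ may be any sequence, not only an orbit.
Its residual is $\Res(u,\gamma)=(u_k-f_k(u_{k-1},\gamma))_{k=1}^n$.
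Put
\[
  L:=\partial_u\Res,\qquad X:=-\partial_\gamma\Res,\qquad H:=LL^T .
\]
Thus $(Lw)_k=w_k-\partial_uf_k\,w_{k-1}$ and $X_k=\partial_\gamma f_k$, and $Lv=X$ is the inhomogeneous tangent equation.
Its solution of least norm is the least-squares shadowing direction
\begin{equation}\label{e:v}
  v(u,\gamma):=L^TH^{-1}X .
\end{equation}
We regard $v$ as a $C^2$ vector field on the space of sequences.

Let $\kappa=2C_1/(1-\lambda)$.
We call $(u,\gamma)$ \emph{admissible} if $|\gamma|\max b<1$ and the matrices $\tilde A_k=\partial_uf_k(u_{k-1},\gamma)$ satisfy $\max_k\|\tilde A_k-A_k\|\le1/(2\kappa)$ for some orbit of assumption~\ref{a:hyp}.

\begin{lemma}\label{l:hyp}
At an admissible point, $H\ge(2\kappa)^{-2}I$, and $s_{m+1}(\tilde A_k\cdots\tilde A_1)\le2C_1^2$ for all $k$.
\end{lemma}

\begin{proof}
Let $L_0$ be the tangent operator of the unperturbed orbit.
The operator
\[
  (Gy)_k=\sum_{1\le i\le k}A_{k,i}(I-P_i)y_i-\sum_{k<i\le n}A_{k,i}P_iy_i
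\]
satisfies $L_0G=I$.
Its norm is at most $\kappa$, both for the Euclidean norm and for the norm $\max_k|y_k|$.
Hence $|L_0^Tw|\ge|w|/\kappa$.
Since $\|L-L_0\|\le1/(2\kappa)$, the first claim follows.

For $y\in\ker P_0$, the equation $w=(A_{k,0}y)_k+G(L_0-L)w$ is a contraction by $1/2$ in the maximum norm.
Its solution is linear in $y$ and satisfies $Lw=0$, $\max_k|w_k|\le2C_1|y|$ and $(I-P_0)w_0=y$.
So the vectors $w_0$ form a subspace of codimension $m$, on which $|\tilde A_k\cdots\tilde A_1w_0|\le2C_1^2|w_0|$.
\end{proof}

Let $\cD=\partial_\gamma+v\cdot\nabla_u$ be the derivative along the shadowing direction.

\begin{lemma}[locality]\label{l:loc}
Let $a_x=\sum_ye^{-\dist(x,y)/K}b_y$ with a suitable $K$, so that $|a|\le K|b|$.
At every admissible point,
\begin{gather}
  |v_x|\le Ka_x,\qquad
  \Big\|\frac{\partial v_x}{\partial u_z}\Big\|\le Ke^{-\dist(x,z)/K}a_x,\label{e:loc1}\\
  \sum_x\Big(|\cD v_x|+\Big\|\cD\frac{\partial v_x}{\partial u_x}\Big\|\Big)\le K|b|^2 .\label{e:loc2}
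\end{gather}
\end{lemma}

\begin{proof}
We give each equation its own parameter.
For $x=(k,j)$ with $b_x>0$, replace $\gamma$ in $f_x:=f_k^j$ by $t_x/b_x$.
The original family is $t=\gamma b$.
In this proof, $\partial_z$ is the derivative in $(u_z,t_z)$.
Call a block matrix $Y(u,t)$ \emph{local} if, at the given point,
\[
  \|\partial_{z_1}\cdots\partial_{z_s}Y_{xy}\|\le Ke^{-\diam\{x,y,z_1,\dots,z_s\}/K},\qquad s=0,1,2 .
\]
By assumption~\ref{a:smooth}, $L$ and $L^T$ are local.
So is the block-diagonal matrix $\hat X$ with blocks $\partial f_x/\partial t_x$, and $X=\hat Xb$.

A product of two local matrices is local.
Indeed, each term of the Leibniz formula is a sum, over an intermediate site $w$, of two factors whose index sets both contain $w$.
The two diameters add up to at least the diameter of the union, and half of the resulting decay pays for the sum over $w$.
In particular, $H$ is local.

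Fix $y$, and let $W$ be multiplication by $e^{\alpha\dist(\cdot,y)}$.
For $0<\alpha\le1/K$, the Schur test gives $\|WHW^{-1}-H\|\le K\alpha$.
By lemma~\ref{l:hyp}, we can choose $\alpha=1/K$ so that $\|WH^{-1}W^{-1}\|\le K$.
This gives $\|(H^{-1})_{xy}\|\le Ke^{-\alpha\dist(x,y)}$.
The identity $\partial H^{-1}=-H^{-1}(\partial H)H^{-1}$ and the same counting as for products show that $H^{-1}$ is local.

Thus $L^TH^{-1}\hat X$ is local.
Applying it to $b$, we obtain
\[
  \|\partial_{z_1}\cdots\partial_{z_s}v_x\|\le Ke^{-\diam\{x,z_1,\dots,z_s\}/K}a_x,\qquad s\le2 ,
\]
which contains \eqref{e:loc1}.
The operator $\cD$ differentiates in the direction $(v_z,b_z)_z$, whose component at $z$ has size at most $Ka_z$.
So the left side of \eqref{e:loc2} is at most $K\sum_{x,z}e^{-\dist(x,z)/K}a_xa_z\le K|b|^2$.
\end{proof}

\section{The unstable contribution as a divergence}\label{s:div}

The central quantity is the divergence of $v$ in the space of sequences,
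\[
  \Psi:=\dv v=\sum_x\tr Y_x,\qquad Y_x:=\frac{\partial v_x}{\partial u_x}.
\]
Fix a tolerance $\eps\in(0,1)$.
In this section and the next we assume that the spin-up is long enough:
\begin{equation}\label{e:spin}
  n_0\ge K_*\ell,\qquad \ell:=\log\frac{2Mn}{r\eps},
\end{equation}
where $K_*$ is a sufficiently large constant of type $K$.

\subsection{Reduction to the unstable dimension}

The field $v$ is defined without reference to the unstable subspace.
Nevertheless, the diagonal blocks of its derivative have rank almost at most $m$.

\begin{lemma}\label{l:rank}
Let $\eps_1=r\eps/(40Mn)$.
At admissible points, the following hold.
\begin{enumerate}
\item[(a)] $|v_x|\le\eps_1|b|$ for every $x$ at time $0$.
\item[(b)] $\sum_k\|\partial v_k/\partial u_k\|_F^2\le K\beta^2$.
\item[(c)] If primes denote values at a second admissible point, then
\[
  |\Psi-\Psi'|\le2\min(m,q)\sum_x\|Y_x-Y_x'\|+\eps|b| .
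\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b$ vanishes up to time $n_0$, we have $a_x\le Ke^{-n_0/K}|b|$ at time $0$.
By \eqref{e:loc1} and \eqref{e:spin}, this proves (a), and also $\|\partial v_0/\partial u_k\|\le\eps_1|b|/(2C_1^2)$ for every $k$.

The equation $v_i=\tilde A_iv_{i-1}+X_i$ holds identically in $u$.
For $i\le k$, its coefficients do not depend on $u_k$.
Therefore
\[
  \frac{\partial v_k}{\partial u_k}=\tilde A_k\cdots\tilde A_1\,\frac{\partial v_0}{\partial u_k}.
\]
By lemma~\ref{l:hyp}, this matrix has $s_{m+1}\le\eps_1|b|$.
The same then holds for each of its $q\times q$ blocks $Y$, so
\[
  \|Y\|_F^2\le\min(m,q)\|Y\|^2+q\eps_1^2|b|^2 .
\]
Summing over the $(n+1)|\Lambda|^2$ blocks and using \eqref{e:loc1} gives (b).
Likewise $s_{2m+1}(Y_x-Y_x')\le2\eps_1|b|$, so
\[
  |\tr(Y_x-Y_x')|\le2\min(m,q)\|Y_x-Y_x'\|+2q\eps_1|b| .
\]
Summing over $x$ gives (c).
\end{proof}

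\subsection{Transport along the shadowing direction}

Let $u$ be the unperturbed orbit from $z\in Q$.
Define $u^\gamma$ and $Z_\gamma$ by
\[
  \frac{du^\gamma}{d\gamma}=v(u^\gamma,\gamma),\qquad u^0=u,\qquad
  Z_\gamma=\exp\int_0^\gamma\Psi(u^s,s)\,ds .
\]
Without arguments, $v$ and $\Psi$ are evaluated at $(u,0)$.

\begin{lemma}\label{l:transport}
For $|\gamma|\le1/(K\beta)$, the point $(u^\gamma,\gamma)$ is defined and admissible, and
\begin{gather}
  |u^\gamma-u-\gamma v|\le K\gamma^2\beta^2,\qquad
  |\log Z_\gamma-\gamma\Psi|\le K\gamma^2\beta^2+\eps|\gamma|\beta .\label{e:taylor}
\end{gather}
Moreover, for every bounded measurable function $\varphi$ of the sequence,
\begin{equation}\label{e:change}
  \big|\E_\gamma\varphi-\E[\varphi(u^\gamma)Z_\gamma]\big|\le\tfrac14\eps|\gamma|\beta\sup|\varphi| .
\end{equation}
\end{lemma}

\begin{proof}
While the curve is admissible, \eqref{e:loc1} gives $|u^\gamma-u|\le K|\gamma|\beta$.
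By assumption~\ref{a:smooth}, the Jacobians then move by at most $K|\gamma|\beta$.
So the curve exists and stays admissible in the stated range.
The bounds \eqref{e:taylor} follow by integrating \eqref{e:loc2} and using lemma~\ref{l:rank}(c).

The flow of $v$ preserves the residual, because $\cD\Res=Lv-X=0$.
Thus $u^\gamma$ is the orbit of \eqref{e:dyn}, with parameter $\gamma$, from the point $\chi(z):=u_0^\gamma$.
The map $\chi$ is injective, since an orbit is determined by its initial state and the flow is injective.

The coordinates $u\mapsto(u_0,\Res(u,\gamma))$ have a triangular derivative with determinant one.
In these coordinates the flow has the form $(z,y)\mapsto(\tilde\chi(z,y),y)$, with $\tilde\chi(z,0)=\chi(z)$.
Hence the Jacobian determinant of $\chi$ equals that of the flow, which is $Z_\gamma$ by Liouville's formula.
It follows that $\E[\varphi(u^\gamma)Z_\gamma]$ is $1/\operatorname{vol}Q$ times the integral of $\varphi$ over the perturbed orbits that start in $\chi(Q)$.

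It remains to compare $\chi(Q)$ with $Q$.
By lemma~\ref{l:rank}(a), $\chi$ moves each coordinate by at most $\Delta=|\gamma|\eps_1|b|$.
So $\chi(Q)$ lies in the cube enlarged by $\Delta$ on each side.
It also contains each point $y$ of the cube reduced by $\Delta$, by Brouwer's theorem applied to $z\mapsto y+z-\chi(z)$.
The symmetric difference of $\chi(Q)$ and $Q$ thus has relative volume at most $6M\Delta/r\le\eps|\gamma|\beta/4$.
\end{proof}

\subsection{The response formula and its moments}

Let the objective $J$ be a $C^1$ function of the sequence $u$, normalized by $|J|\le1$ and $|\nabla J|\le1$.
Examples are multiples of $\Phi(u_n)$ and of time averages of $\Phi$.
Its response is $g:=\partial_\gamma\E_\gamma J|_{\gamma=0}$.

\begin{theorem}[response formula]\label{t:formula}
Under assumptions~\ref{a:smooth} and~\ref{a:hyp} and condition \eqref{e:spin},
\begin{gather}
  \big|g-\E[\nabla J\cdot v]-\E[(J-\E J)\Psi]\big|\le\tfrac12\eps\beta ,\label{e:formula}\\
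  \E\exp\frac{|\Psi|}{K\beta}\le 4e .\label{e:moment}
\end{gather}
If $J$ is $C^2$ with $\|\nabla^2J\|\le1$, then for $|\gamma|\le1/(K\beta)$,
\begin{equation}\label{e:second}
  |\E_\gamma J-\E J-\gamma g|\le K(\gamma^2\beta^2+\eps|\gamma|\beta).
\end{equation}
\end{theorem}

\begin{remark*}
(1) The two expectations in \eqref{e:formula} are finite-horizon counterparts of the shadowing and unstable contributions of \cite{Ni21}.
(2) On a lattice with $q=1$ and $b_x=1$ after the spin-up, $\Psi$ is a sum of about $MT$ terms of order one.
The bound \eqref{e:moment} says that it has size $\sqrt{MT}$, whether or not the system mixes.
\end{remark*}

\begin{proof}
Both sides compared in \eqref{e:change} agree at $\gamma=0$, and they are differentiable when $\varphi$ is $C^1$.
Dividing by $\gamma$ and letting $\gamma\to0$, with $\varphi=J$ and with $\varphi=1$, gives
\[
  |g-\E[\nabla J\cdot v+J\Psi]|\le\tfrac14\eps\beta,\qquad|\E\Psi|\le\tfrac14\eps\beta .
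\]
This proves \eqref{e:formula}.

Next, \eqref{e:change} with $\varphi=1$ gives $\E Z_\gamma\le2$.
Take $\gamma=\pm1/(K\beta)$ with $K$ so large that $|\log Z_\gamma-\gamma\Psi|\le1$ by \eqref{e:taylor}.
Then $\E e^{\gamma\Psi}\le2e$ for both signs, which proves \eqref{e:moment}.

Finally, let $|\gamma|$ be at most half of this value.
By \eqref{e:taylor} and \eqref{e:moment},
\[
  \E|Z_\gamma-1-\gamma\Psi|\le K(\gamma^2\beta^2+\eps|\gamma|\beta),\qquad\E|Z_\gamma-1|\le K|\gamma|\beta .
\]
Also $|J(u^\gamma)-J-\gamma\nabla J\cdot v|\le K\gamma^2\beta^2$.
Multiplying the two expansions and using \eqref{e:change} proves \eqref{e:second}.
\end{proof}

\section{The randomized shadowing algorithm}\label{s:alg}

\subsection{Procedure}

We measure cost in \emph{calls}.
A call is one evaluation of $f_k$, of the objective or its gradient, or of a first or second derivative of $f_k$ contracted with given vectors and covectors.
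This includes the gradient of $w\cdot f_k+w'\cdot\partial_uf_k\,\xi$ with respect to all the parameters.
By algorithmic differentiation, each call on $f_k$ costs a bounded multiple of one evaluation of $f_k$ \cite{GW}.
Applying $L$ is a tangent sweep and applying $L^T$ is an adjoint sweep, and each takes $n$ calls.
The other work consists of vector operations, $O(M)$ for each call, and of accumulating the output.

Let $R=\lceil K_*\log2q\rceil$.
One run of the algorithm is as follows.
\begin{enumerate}
\item Simulate two independent unperturbed orbits $u$ and $\bar u$, and put $F=J(u)-J(\bar u)$.
All operators below are evaluated at $(u,0)$.
\item Draw $\xi\in\{\pm1\}^{M(n+1)}$ uniformly.
For $i=1,\dots,R$, let $\xi^i$ equal $\xi$ at the times $k\equiv i \pmod R$ and vanish at the other times.
Let $L_i'$ and $X_i'$ be the derivatives of $L$ and $X$ in the direction $\xi^i$.
\item For each $i$, solve $Hp^i=L\xi^i$.
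\item Solve
\begin{equation}\label{e:nu}
  H\nu=L\nabla J+F\sum_i\Big(L_i'(\xi^i-L^Tp^i)-L(L_i')^Tp^i\Big).
\end{equation}
\item Return, for every parameter,
\begin{equation}\label{e:out}
  \hat g=\nu\cdot X+F\sum_ip^i\cdot X_i' .
\end{equation}
\end{enumerate}
Each system is solved by $\lceil K_*\ell\rceil$ steps of Richardson iteration, starting from zero.
The parameters enter only in the last step, which takes $n$ calls for each $i$.

\begin{lemma}\label{l:adjoint}
With exact solves, $\hat g=\nabla J\cdot v+F\hat\Psi$, where $\hat\Psi=\sum_i\xi^i\cdot(\partial_uv)\xi^i$.
Conditionally on the orbits, $\hat\Psi$ has mean $\Psi$ and variance at most $K\beta^2$.
\end{lemma}

\begin{proof}
Write $v=L^T\eta$ with $H\eta=X$, and drop the index $i$.
Differentiating in the direction $\xi$ gives
\[
  v'=(L')^T\eta+L^T\eta',\qquad H\eta'=X'-\big(L'L^T+L(L')^T\big)\eta .
\]
Since $L\xi=Hp$, we get
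\[
  \xi\cdot v'=L'\xi\cdot\eta+p\cdot H\eta'
  =p\cdot X'+\eta\cdot\big(L'(\xi-L^Tp)-L(L')^Tp\big).
\]
Also $\nabla J\cdot v=\eta\cdot L\nabla J$ and $\eta\cdot H\nu=\nu\cdot X$.
This proves the identity.

We have $\hat\Psi=\xi\cdot B\xi$, where $B$ keeps the blocks $\partial v_k/\partial u_{k'}$ with $k\equiv k'\pmod R$ and sets the others to zero.
Its mean is $\tr B=\Psi$, and its variance is at most $2\|B\|_F^2$.
By lemma~\ref{l:rank}(b), the blocks with $k=k'$ contribute at most $K\beta^2$.
The others have $|k-k'|\ge R$, so by \eqref{e:loc1} they contribute at most $Kqe^{-R/K}|b|^2\le K\beta^2$.
\end{proof}

\subsection{Error and cost at a finite horizon}

The spread of the objective is
\[
  \sigma:=\|J-\E J\|_4+\big\||\nabla J|\big\|_2\le3 .
\]

\begin{theorem}[finite horizon]\label{t:finite}
Under assumptions~\ref{a:smooth} and~\ref{a:hyp} and condition \eqref{e:spin}, one run takes at most $Kn\ell\log2q$ calls, whatever the number of parameters.
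For every parameter,
\[
  |\E\hat g-g|\le\eps\beta,\qquad\|\hat g\|_2\le(K\sigma+\eps)\beta .
\]
\end{theorem}

\begin{remark*}
(1) For a fixed perturbation of each step, $\beta$ grows like $\sqrt T$.
The standard deviation of the ordinary adjoint estimate typically grows exponentially in $T$.
(2) The proof also works with $R=1$, if $\min(m,q)$ is replaced by $q$ in $\beta$.
The whole gradient then comes from two least-squares solves.
\end{remark*}

\begin{proof}
There are $R+1$ solves, each with $K\ell$ sweeps, which gives the cost.

Suppose first that the solves are exact.
By lemma~\ref{l:adjoint} and the independence of $\bar u$,
\[
  \E\hat g=\E[\nabla J\cdot v]+\E[(J-\E J)\Psi].
\]
By \eqref{e:formula}, the bias is at most $\eps\beta/2$.
Next, $|\nabla J\cdot v|\le K\beta|\nabla J|$ by \eqref{e:loc1}, and
\[
  \E(F\hat\Psi)^2\le\E\big[F^2(\Psi^2+K\beta^2)\big]
  \le\|F\|_4^2\big(\|\Psi\|_4^2+K\beta^2\big)\le K\sigma^2\beta^2
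\]
by \eqref{e:moment}.
So $\|\hat g\|_2\le K\sigma\beta$.

The spectrum of $H$ lies in $[1/K,K]$.
Hence $s$ steps of Richardson iteration, with step size $1/K$, replace $H^{-1}$ by an operator within $Ke^{-s/K}$ of it.
By assumption~\ref{a:smooth},
\[
  \|L_i'\|\le K\sqrt q,\qquad|X|\le K|b|,\qquad|X_i'|\le K\sqrt q\,|b| .
\]
Also $|\xi^i|\le\sqrt{M(n+1)}$ and $|F|\le2$.
So the inexact solves change $\hat g$ by at most $Ke^{-s/K}Mn|b|\log2q$.
For $s\ge K_*\ell$, this is at most $\eps\beta/2$.
\end{proof}

\subsection{Continuous time}

The time-one map near a hyperbolic attractor of a flow has a neutral direction.
It satisfies assumption~\ref{a:hyp} with the first inequality weakened to
\begin{equation}\label{e:weak}
  \|A_{k,i}(I-P_i)\|\le C_1\qquad(k\ge i).
\end{equation}

\begin{corollary}\label{c:flow}
Under this weaker assumption, theorem~\ref{t:finite} and the bound \eqref{e:second} hold with $K$ and $K_*$ multiplied by a power of $T$ that depends only on $D$.
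The algorithm is applied in the rescaled variables given below.
\end{corollary}

\begin{proof}
Let $\alpha=\min(1/T,\frac12\log(1/\lambda))$, and use the variables $e^{\alpha(n-k)}u_k$.
Each Jacobian is multiplied by $e^{-\alpha}$, so assumption~\ref{a:hyp} holds with $\lambda$ replaced by $e^{-\alpha}$.
The derivatives of $f_k$ that involve $u$, and the derivatives of $J$, do not increase.
The pure $\gamma$-derivatives of $f_k$ vanish for $k\le n_0$, and otherwise grow by a factor at most $e$.
The cube becomes larger.
Our constants are polynomial in $1/(1-e^{-\alpha})\le KT$, so the claim follows.
\end{proof}

\section{Convergence to the linear response}\label{s:long}

\subsection{Total error and cost}

Now let the system be autonomous.
That is, $f_k=f(\cdot,0)$ during the spin-up and $f_k=f(\cdot,\gamma)$ afterwards.
Suppose that assumptions~\ref{a:smooth} and~\ref{a:hyp} hold for all $n_0$ and $T$ with the same constants, and with $b_{k,j}=b_j$ for $k>n_0$.
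Then $\beta=\sqrt T\beta_1$, where
\[
  \beta_1^2:=\min(m,q)\sum_jb_j^2 .
\]
Let $J=\Phi(u_n)$, where $|\Phi|$, $|\nabla\Phi|$ and $\|\nabla^2\Phi\|$ are at most one.
Our only statistical assumption is that the simulation converges.

\begin{assumption}\label{a:relax}
There are $C_2,\tau\ge1$ and a function $\Pavg(\gamma)$ such that, for all $n_0$, $T$ and $|\gamma|\le1/(C_2\beta_1)$,
\[
  |\E_\gamma\Phi(u_n)-\Pavg(\gamma)|\le C_2e^{-T/\tau}.
\]
\end{assumption}

\begin{remark*}
(1) For a mixing hyperbolic attractor of a smooth family, this follows from the stability of the spectral gap of the transfer operator \cite{GL,Baladi}.
Then $\Pavg(\gamma)$ is the average of $\Phi$ under the SRB measure.
(2) The constant $C_2$ enters the cost only through a logarithm, so it may be polynomial in $M$.
For relaxation at a rate independent of size in weakly coupled lattices, see \cite{KL}.
\end{remark*}

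\begin{theorem}[cost of the linear response]\label{t:long}
Suppose that each of $d$ parameters satisfies assumptions~\ref{a:smooth}, \ref{a:hyp} and~\ref{a:relax}.
Then $\Pavg$ is differentiable in each parameter at $0$.
Let $\eps,\delta\in(0,1)$ and $\ell_1=\log(2C_2M\tau/(r\eps))$.
With probability at least $1-\delta$, repeated runs of length $n\le K\tau\ell_1$ give all $d$ derivatives, each with error at most $\eps$ times its own $\beta_1$.
The number of calls is at most
\[
  K\tau^2\ell_1^4\Big(1+\frac{\sigma^2}{\eps^2}\Big)\log\frac{2d}\delta ,
\]
where $\sigma\le3$ is a bound for the spread of $\Phi(u_n)$.
\end{theorem}

\begin{remark*}
The proof tolerates constants that are polynomial in $T$.
By corollary~\ref{c:flow}, it therefore applies to flows satisfying assumption~\ref{a:relax}, with higher powers of $\tau$ and $\ell_1$.
\end{remark*}

\begin{proof}
Fix a parameter and rescale it so that $\beta_1=1$.
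For each $T\ge1$, take the tolerance $e^{-T/\tau}$ and the least $n_0$ that satisfies \eqref{e:spin}.
Then $n_0\le K(T/\tau+\log(2MT/r))$.
Let $g_T$ be the corresponding finite-horizon response.
By \eqref{e:second} and assumption~\ref{a:relax},
\begin{equation}\label{e:interp}
  |\Pavg(\gamma)-\Pavg(0)-\gamma g_T|\le K(C_2e^{-T/\tau}+T\gamma^2)
  \qquad\text{for }|\gamma|\le\frac1{KC_2\sqrt T}.
\end{equation}
Apply this for $T$ and for $T+1$, with $\gamma=e^{-T/(2\tau)}/(KC_2\sqrt{T+1})$.
Subtracting gives $|g_{T+1}-g_T|\le KC_2^2\sqrt T\,e^{-T/(2\tau)}$.
So $g_T$ has a limit $g_\infty$, and
\begin{equation}\label{e:tail}
  |g_T-g_\infty|\le KC_2^2\tau^{3/2}\sqrt T\,e^{-T/(2\tau)}.
\end{equation}
For small $\gamma$, take $T=\lceil4\tau\log(1/|\gamma|)\rceil$ in \eqref{e:interp} and \eqref{e:tail}.
This gives
\[
  \Pavg(\gamma)=\Pavg(0)+\gamma g_\infty+O\big(\gamma^2\log(1/|\gamma|)\big),
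\]
so $g_\infty$ is the linear response.

Now take $T=\lceil K\tau\ell_1\rceil$, which is the same for all parameters.
The error \eqref{e:tail} and the bias in theorem~\ref{t:finite} are then each at most $\eps/3$.
A run takes at most $K\tau\ell_1^3$ calls and has variance at most $KT\sigma^2+\eps^2$.
By Chebyshev's inequality, the mean of $K(1+T\sigma^2/\eps^2)$ independent runs is within $\eps/3$ of its expectation with probability at least $3/4$.
The median of $O(\log(2d/\delta))$ such means fails with probability at most $\delta/d$.
A union bound over the parameters completes the proof.
\end{proof}

\subsection{Spatially extended systems}

The typical task for an adjoint method is to differentiate a sum of local quantities with respect to a field of local parameters.
A small change in the algorithm does this at a cost that is polylogarithmic in the size of the system.

\begin{theorem}[field of sensitivities]\label{t:lattice}
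Suppose that $f^j$ depends only on the sites within distance one of $j$ and on its own parameter $\gamma_j$.
Let $\Phi=\sum_{i\in\Lambda}\phi_i$, where $\phi_i$ depends only on the sites within distance one of $i$ and has $C^2$ norm at most one.
Suppose that each $\gamma_j$ satisfies assumptions~\ref{a:smooth} and~\ref{a:hyp} with $b_j=1$ and $b_i=0$ for $i\ne j$, and satisfies assumption~\ref{a:relax} for $\Phi/|\Lambda|$.
Then all the derivatives $\partial\Pavg/\partial\gamma_j$ can be computed with error at most $\eps$, with probability at least $1-\delta$, from
\[
  Kq\,\eps^{-2}\,\tau^{2D+2}\ell_1^{2D+4}\log\frac{2M}\delta
\]
calls.
\end{theorem}

\begin{remark*}
(1) Here $m$ may be proportional to $M$, and the objective is not divided by the volume.
(2) Averaging over $j$ gives, with the same error, the response of the spatial mean $\Phi/|\Lambda|$ to a parameter that acts on all sites.
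\end{remark*}

\begin{proof}
Choose $T$ and $n_0$ as in the last proof, for the objective $\Phi/|\Lambda|$ and the accuracy $\eps/(K\sqrt q\,|\Lambda|)$.
Then $n\le K\tau\ell_1$, and the finite-horizon responses of $\Phi$ are within $\eps/4$ of its linear responses.

In $T$ steps, $\gamma_j$ cannot affect $\phi_i$ if $\dist(i,j)>T+1$.
Let $\varrho=T+K\ell_1$, and let $\Phi_j$ be the sum of the $\phi_i$ with $\dist(i,j)\le\varrho$.
Then $\Phi_j$ and $\Phi$ have the same finite-horizon response to $\gamma_j$.
The $C^1$ norm of $\Phi_j$ is at most $K\varrho^D$.
By theorem~\ref{t:finite} and lemma~\ref{l:adjoint}, the estimate
\[
  \nabla\Phi_j(u_n)\cdot v_n+F_j\hat\Psi,\qquad F_j=\Phi_j(u_n)-\Phi_j(\bar u_n),
\]
has bias at most $\eps/4$ and variance at most $KqT\varrho^{2D}$.
Here $v$ and $\hat\Psi$ belong to the parameter $\gamma_j$.
By \eqref{e:loc1}, replacing $\nabla\Phi_j$ by $\nabla\Phi$ changes the estimate by at most $K|\Lambda|Te^{-\varrho/K}\le\eps/8$.

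After this replacement, all $j$ can be treated together.
Let $\nu^1$ solve \eqref{e:nu} with right side $L\nabla J$, where $J=\Phi(u_n)$.
Let $\nu^2$ solve it with right side equal to the sum over $i$, without the factor $F$.
Neither depends on $j$, and the estimate for $\gamma_j$ is
\[
  \nu^1\cdot X+F_j\Big(\nu^2\cdot X+\sum_ip^i\cdot X_i'\Big).
\]
As in theorem~\ref{t:finite}, $K\ell_1$ iterations make the error of the solves at most $\eps/8$.
A run therefore takes $K\tau\ell_1^3$ calls, and $K\varrho^D|\Lambda|$ additions to form the $F_j$.
Taking medians of means gives the stated cost.
\end{proof}

\section{Lower bounds}\label{s:lower}

\subsection{Tangent solutions alone}

Nonintrusive shadowing applies each Jacobian to about $m$ vectors and never applies its transpose.
We show that, under this restriction, the number $m$ cannot be reduced.
The statement concerns the linear problem along an orbit.
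The conditioning argument is of a kind familiar from matrix--vector query complexity \cite{BHSW}.

\begin{theorem}\label{t:tangent}
Let $A_k=2O_k$ for $k\in\mathbb Z$, where the $O_k$ are independent uniformly distributed orthogonal $m\times m$ matrices.
Let $X$ be a unit vector, and let $v$ be the bounded solution of $v_k=A_kv_{k-1}+X$.
Suppose that a randomized algorithm accesses each $A_k$ only by applying it to at most $s\le m$ adaptively chosen vectors.
Then its estimate $\hat v_0$ satisfies
\[
  \E|\hat v_0-v_0|^2\ge\Big(1-\frac sm\Big)\E|v_0|^2 .
\]
\end{theorem}

\begin{proof}
We have $v_0=\frac12O_1^Tw$, where $w=v_1-X$ depends only on the $A_k$ with $k\ge2$.
Reveal all matrices except $A_1$, and fix the randomness of the algorithm.
We may assume that it makes exactly $s$ orthonormal queries to $O_1$.
Given the earlier answers, each answer is uniform on the unit sphere orthogonal to them.
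So the answers form a uniformly distributed orthonormal frame.
The component $w_\perp$ of $w$ orthogonal to this frame has mean square $(1-s/m)|w|^2$.
Given the answers, $O_1^Tw_\perp$ has mean zero and norm $|w_\perp|$, while $O_1^T(w-w_\perp)$ is known.
The conditional variance of $v_0$ is therefore $|w_\perp|^2/4$.
Since $|v_0|=|w|/2$, the claim follows.
\end{proof}

\subsection{The sampling rate}

The next theorem shows that neither the scale $\beta_1$ nor the power $\eps^{-2}$ in theorem~\ref{t:long} can be improved uniformly in the dimension.
The proof adapts Bakhvalov's argument for numerical integration \cite{Bakh}.

\begin{theorem}\label{t:lower}
There is an absolute constant $c>0$ with the following property.
For all integers $m_1\ge1$ and $N\ge2$, there is a system with $\beta_1^2=m_1$ and $M\le m_1+\log_2(4N)$ that satisfies assumptions~\ref{a:smooth}, \ref{a:hyp} and~\ref{a:relax}.
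Its constants are absolute, except that $C_2=M/c$.
Consider any randomized algorithm that knows this system and evaluates $\Phi$ and its derivatives at $N$ points.
For some smooth $\Phi$ of $C^2$ norm at most one, its expected error in the linear response is at least
\[
  \frac{c\,\beta_1}{\sqrt N\,(\log N)^3}.
\]
\end{theorem}

\begin{proof}
Let $h=\lceil\log_22N\rceil$.
Take $m_1+h$ circles $\R/2\pi\mathbb Z$, placed on a line of sites, with the dynamics
\[
  y_j\mapsto2y_j+\gamma\sin2y_j\quad(j\le m_1),\qquad z_i\mapsto2z_i\quad(i\le h).
\]
Assumptions~\ref{a:smooth} and~\ref{a:hyp} are clear.
The coordinates are independent, and the density of each converges exponentially in $L^1$, uniformly in $n_0$ and in small $\gamma$.
This gives assumption~\ref{a:relax}.

The transfer operator of the doubling map sends $\sin2y$ to $\sin y$, and $\cos y$ to $0$.
Hence the derivative of the invariant density of each $y_j$, relative to the uniform measure, is $-\cos y_j$.
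The linear response is thus $-\sqrt{m_1}\int\Phi S$, where $S=m_1^{-1/2}\sum_j\cos y_j$ and the integral is over the uniform probability measure.

Let $0\le\eta\le1$ be a smooth function on the circle, supported in $(0,\pi)$ and equal to one on $[\pi/(4h),\pi-\pi/(4h)]$.
Choose it with $\eta'=O(h)$ and $\eta''=O(h^2)$.
For independent random signs $\epsilon_\omega$, put
\[
  \Phi=c_1h^{-3}\sin S\sum_{\omega\in\{0,1\}^h}\epsilon_\omega\prod_{i=1}^h\eta(z_i-\pi\omega_i).
\]
The products have disjoint supports and equal integrals, which are at least $2^{-h-1}$.
For a small absolute $c_1$, the $C^2$ norm of $\Phi$ is at most one.
Moreover,
\[
  \int S\sin S\ge\int\Big(S^2-\frac{S^4}6\Big)\ge\frac38 .
\]
So the response is $\sum_\omega\epsilon_\omega$ times a known number of modulus at least $c\sqrt{m_1}\,h^{-3}2^{-h}$.

Each evaluation reveals at most one sign.
Given all the answers, at least $2^{h-1}$ signs remain independent and uniform.
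Any estimate of their sum has expected error at least $c2^{h/2}$.
This proves the bound on average over the signs, and hence for some choice of them.
\end{proof}

\section{Conclusions}

For hyperbolic systems, the whole linear response can be computed without a basis of the unstable subspace.
A few least-squares shadowing solves with random data supply the unstable contribution for all parameters.
For locally coupled systems that relax exponentially, the gradient costs as much as a Monte Carlo simulation of the average, up to logarithmic factors and powers of the relaxation time.

Three limitations remain.
We assume uniform hyperbolicity, or its analogue \eqref{e:weak} for flows.
Our constants are polynomial in the hyperbolicity constants, but we have not optimized them or tested the algorithm numerically.
Finally, for systems without spatial structure our sample size contains one factor $m$, through $\beta_1^2$.
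Theorem~\ref{t:lower} shows that the factor $\beta_1^2$ is necessary for lattices, and we do not know whether it is necessary in the unstructured case.

\end{document}
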